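\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\C}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\calO}{\mathcal O}
\newcommand{\RS}{\mathrm{RS}}

\begin{document}

\title[Birational types of instanton families]
{Birational types of instanton families on $\bbP^{2n+1}$ by linear algebra}
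\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa, Hoffmann, Mir\'o-Roig and Schmitt described, up to birational
equivalence, the moduli of 't~Hooft and of Rao--Skiti instanton bundles on
$\bbP^{2n+1}$. We derive both descriptions from linear algebra and the no-name
lemma. Their theorem on 't~Hooft bundles is obtained by dividing one variety by
two commuting groups, in the two possible orders.
\end{abstract}

\maketitle

\section{Introduction}

Instantons entered algebraic geometry through twistor theory, which turns
self-dual Yang--Mills fields on $S^4$ into vector bundles on $\bbP^3$
(\cite{AtW}). Okonek and Spindler \cite{OS} defined instanton bundles of charge
$k$ on every $\bbP^{2n+1}$, and Ottaviani \cite{Ot} constructed a large family
of symplectic ones, the 't~Hooft bundles.

Costa, Hoffmann, Mir\'o-Roig and Schmitt found the birational type of this
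family (\cite{CHMS}, Theorem 4.9). It is that of an affine space times the
space of pairs of symmetric $(m\times m)$-matrices modulo $\PO_m$, where $m$ is
the largest power of $2$ dividing $n$ and $k$. Their proof, the only one known
to us, first reduces to the group $\Gamma$ of signed permutations acting on a
Grassmannian $X$. It then passes to $\PO_{n+k}$ and follows the Euclidean
algorithm, through two kinds of fibrations, down to $\PO_{\gcd(n,k)}$. The odd
part of $\gcd(n,k)$ is removed using the period and index of a gerbe, the
rationality of a twisted Grassmannian, and a second run of the algorithm.

Our proof (Theorem \ref{main}) keeps the first reduction and replaces the rest.
To a point of $X$ we adjoin a diagonal matrix $D$ and an $((n+k)\times
m)$-matrix $B$. Dividing by $\Orth_m$ gives a vector bundle over $X$. Dividing
by $\Gamma$ gives a linear representation of $\PO_m$, by means of the moments
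$B^tD^iB$. Comparing the two proves the theorem. There is no Euclidean
algorithm, and no stacks or Brauer groups occur. The second family of
\cite{CHMS}, that of Rao--Skiti (RS) bundles, is handled by exchanging its
parameter space for a representation of dimension $5$ or $10$ (Theorem
\ref{RS}). Such an exchange already occurs in \cite{CHMS}, Proposition 5.6, for
part of the parameters. Making it for all of them at once removes the
subsequent study of vector bundles on $\C^*$-gerbes.

The ingredients have precedents. Recovering $(D,B)$ from its moments is the
uniqueness of symmetric realizations in linear systems theory (see \cite{HRW},
Section 2). Related results on symmetric powers of Severi--Brauer varieties are
due to Krashen and Saltman \cite{KrS} and to Koll\'ar \cite{Ko}, who also
compares two fibrations. Step 1 of Proposition \ref{key} is an elementary form
of the index argument of \cite{CHMS}, which goes back to \cite{KS} and
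\cite{Ho}. Exterior powers were used to bound an index by Antieau and Williams
\cite{AW}.

Section 2 lists the standard facts that we need. Section 3 treats 't~Hooft
bundles, and Section 4, which is independent of it, treats RS-bundles.

\subsection*{Notation}
The ground field is $\C$. We fix $n,k\ge1$ and put $N:=n+k$ and
$\bbP:=\bbP^{2n+1}$. The space of symmetric $(m\times m)$-matrices is $\Sym_m$,
and $\PO_m:=\Orth_m/\{\pm1\}$ acts on matrices by conjugation. The sign
$\simeq$ denotes birational equivalence.

\section{Monads and birational quotients}

Let $J$ be the standard symplectic form on $\C^{2N}$, and let $A$ be a
$(k\times2N)$-matrix of linear forms with $AJA^t=0$ and rank $k$ everywhere on
$\bbP$. With $\iota:=JA^t$, the cohomology of the monad
\[
\calO_\bbP(-1)^{k}\xrightarrow{\ \iota\ }\calO_\bbP^{2N}
\xrightarrow{\ A\ }\calO_\bbP(1)^{k}
\]
is a symplectic bundle of rank $2n$. It is a \emph{$k$-instanton bundle} if it
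is trivial on a general line. Isomorphisms of such bundles lift uniquely to the
monads (\cite{OSS}, Chapter II, Lemma 4.1.3). So symplectic isomorphisms
correspond to pairs $(\alpha,\Phi)\in\GL_k\times\Sp_{2N}$ with
$\Phi\iota=\iota'\alpha$.

If a linear algebraic group $G$ acts on an irreducible variety $X$, then $X/G$
denotes a variety with function field $\C(X)^G$. The geometric quotient of any
dense invariant open subset is such a variety. So is the target of any dominant
morphism from such a subset whose non-empty fibers are the orbits (\cite{PV},
Section 2).

\begin{lemma}[No-name lemma; \cite{BK}, see \cite{RV}, Lemma 3]\label{noname}
Suppose that $G$ acts generically freely on $X$. Every $G$-equivariant vector
bundle $E$ of rank $r$ on $X$ has a basis of invariant sections over a dense
invariant open subset. In particular, $E/G\simeq X/G\times\C^r$.
\end{lemma}

Hence, if $V$ and $V'$ are generically free representations, then
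$V\times\C^{\dim V'}$ and $V'\times\C^{\dim V}$ are both equivariantly
birational to $V\oplus V'$. We refer to this as \emph{exchanging} $V$ for $V'$.

\section{The birational type of the 't~Hooft moduli space}

An \emph{'t~Hooft datum} consists of a matrix $a\in\Mat_{k\times N}$, with
columns $a_j$, and of matrices $L_1,\dots,L_N\in\Mat_{2\times(2n+2)}$. We read
the rows of $L_j$ as linear forms $l_j,l_j'$ on $\bbP$ and set
\[
A:=a\cdot\bigl(\diag(l_1,\dots,l_N)\,|\,\diag(l'_1,\dots,l'_N)\bigr),\qquad
P_j:=\{l_j=l_j'=0\}.
\]
The vector space $W$ of all data carries an action of
\[
G_{n,k}:=\bigl((\SL_2\times\C^*)\wr S_N\bigr)\times\GL_k .
\]
Here $\GL_k$ multiplies $a$ from the left, $S_N$ permutes the pairs
$(L_j,a_j)$, and an element $(\beta,c)$ of the $j$-th factor $\SL_2\times\C^*$
sends $(L_j,a_j)$ to $(c^{-1}\beta L_j,ca_j)$.

Let $R^0_{n,k}\subset W$ be the open set where $A$ has rank $k$ everywhere, the
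$P_j$ are distinct and of codimension two, and $h^0(\ker A(1))=N$. The coarse
moduli scheme of generic 't~Hooft data is by definition the geometric quotient
$R^0_{n,k}/G_{n,k}$. The hypothesis $k\ge3$ below serves only to make it
non-empty. This fact is due to Ottaviani (\cite{Ot}, Section 3); we include a
short proof.

\begin{lemma}\label{nonempty}
If $k\ge3$, a general datum lies in $R^0_{n,k}$.
\end{lemma}

\begin{proof}
Any $k$ columns of $a$ are independent, and no point lies on $n+1$ of the
$P_j$. So $A$ has rank $k$ everywhere. A section of $\ker A(1)$ is a tuple of
linear forms $b_j,b_j'$ such that the $Q_j:=l_jb_j+l_j'b_j'$ satisfy $\sum
Q_ja_j=0$.

Put $P_I:=\bigcap_{j\in I}P_j$. If $|I|=n$, all $Q_j$ vanish on $P_I$, since
those with $j\in I$ do and the other $k$ columns of $a$ are independent. If
$|I|<n$, then $\dim P_I\ge3$, and the $P_{I\cup\{j\}}$ with $j\notin I$ are at
least four general subspaces of codimension two in $P_I$. They lie on no
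quadric of $P_I$, because they cut a general $\bbP^3\subset P_I$ in four
general lines. Descending on $|I|$, we find that all $Q_j$ vanish on
$P_\varnothing=\bbP$. So the sections are the tuples with
$(b_j,b_j')\in\C\cdot(l_j',-l_j)$ for all $j$.
\end{proof}

Note that $\PO_m$ acts generically freely on $\Sym_m^2$. Indeed, for a general
pair there is an orthonormal basis in which the first matrix is diagonal with
distinct entries and the second has no zero entry. Only scalars commute with
both.

\begin{thm}[\cite{CHMS}, Theorem 4.9]\label{main}
Let $k\ge3$, and let $m=2^e$ be the largest power of $2$ dividing $\gcd(n,k)$.
Then
\[
R^0_{n,k}/G_{n,k}\ \simeq\ \C^{5kn+4n^2-m(m+3)/2}\times
\bigl(\Sym_m^2/\PO_m\bigr).
\]
\end{thm}

\begin{cor}
For $k\ge3$, the moduli scheme $R^0_{n,k}/G_{n,k}$ is
\par{\rm i)} rational, if $8\nmid\gcd(n,k)$;
\par{\rm ii)} stably rational, if $16\nmid\gcd(n,k)$.
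\end{cor}

For $m=4$, \cite{CHMS}, Corollary 4.10, asserts only stable rationality.

\begin{proof}
As $n,k\ge m$, the affine factor has dimension at least $2m^2$. So we may
exchange $\Sym_m^2$ for any generically free representation of dimension at
most $2m^2$. For $m\le2$, take $\Mat_{m\times m}^2$, whose quotient is rational
by Saltman \cite{Sa}. For $m=4$, take two copies of the adjoint representation
$\C^3\oplus\C^3$ of $\PO_4\cong\SO_3\wr S_2$. A general pair of vectors in
$\C^3$ has trivial stabilizer in $\SO_3$, and its orbit is determined by its
Gram matrix. So the action is generically free, with the rational quotient
$\Sym_2^2/S_2$. For $m=8$, we quote, as \cite{CHMS} does, the stable
rationality of $\Sym_8^2/\PO_8$ from Beneish \cite{Be}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Lemma \ref{nonempty}, we have to compute $W/G_{n,k}$. Let
$\Gamma\subset\Orth_N$ be the group of signed permutation matrices, and put
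$X:=\Gr_k(\C^N)$. Since $0<k<N$, the finite group $\Gamma/\{\pm1\}$ acts
faithfully, hence generically freely, on $X$.

The homomorphism $\SL_2\times\C^*\to\GL_2$, $(\beta,c)\mapsto c^{-1}\beta$, is
onto, with kernel $\{\pm(1,1)\}$. So a general datum can be brought to the form
$L_j=(I_2\,|\,C_j)$ with $C_j\in\C^{4n}$, and two data of this form can only be
related by an element of $\Gamma\times\GL_k$. Dividing by $\GL_k$ replaces $a$
by its row space in $X$. By Lemma \ref{noname},
\[
W/G_{n,k}\ \simeq\ \bigl(X\times(\C^{4n})^N\bigr)/\Gamma\ \simeq\
X/\Gamma\times\C^{4nN}.
\]
Since $m+1\le4n$, Proposition \ref{key} below turns this into the product of
$\Sym_m^2/\PO_m$ and an affine space. The product has dimension
$kn+4nN=5kn+4n^2$, and $\Sym_m^2/\PO_m$ has dimension
$m(m+1)-m(m-1)/2=m(m+3)/2$.
\end{proof}

\begin{prop}\label{key}
There are integers $r\le(m+1)N$ and $s$ with
\[
X/\Gamma\times\C^r\ \simeq\ \bigl(\Sym_m^2/\PO_m\bigr)\times\C^s .
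\]
\end{prop}

\begin{proof}
Let $\Delta$ be the space of diagonal $(N\times N)$-matrices. We let
$\Gamma\times\Orth_m$ act on
\[
Y:=X\times\Delta\times\Mat_{N\times m}\quad\text{by}\quad
(\gamma,o)\cdot(x,D,B):=(\gamma x,\ \gamma D\gamma^{-1},\ \gamma Bo^{-1}),
\]
and show that both sides are birational to $Z:=Y/(\Gamma\times\Orth_m)$.

\smallskip
\emph{Step 1: Over a dense open subset of $X$, the bundle $X\times\C^N$ is a
direct sum $E\oplus F$ of $\Gamma$-invariant subbundles, with $E$ of rank $m$.}

Call a finite-dimensional $\C(X)$-vector space with a semilinear
$\Gamma$-action \emph{odd} if $-1\in\Gamma$ acts as $-\id$. Let $M$ be a
nonzero odd space of least dimension $d$; it is simple. For any odd $M'$, the
action on $\Hom_{\C(X)}(M,M')$ factors through $\Gamma/\{\pm1\}$, so this space
has a basis of equivariant maps, by Lemma \ref{noname}. Thus $M'$ is a sum, and
hence a direct sum, of copies of $M$.

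The tautological bundle, $X\times\C^N$ and
$X\times\bigoplus_{i\text{ odd}}\bigwedge^i\C^N$ all have odd generic fibers.
So $d$ divides $k$, $N$ and $2^{N-1}$, and therefore $d$ divides $m$. Write the
generic fiber of $X\times\C^N$ as $M^{m/d}\oplus M^{(N-m)/d}$, and extend this
splitting to an invariant open subset.

\smallskip
\emph{Step 2: Dividing by $\Orth_m$ first.}

Over a general point $x$, write $B=(B_1,B_2)\colon\C^m\to E_x\oplus F_x$. For
invertible $B_1$, consider
\[
B\longmapsto(B_1B_1^t,\ B_2B_1^{-1})\in S^2E_x\oplus\Hom(E_x,F_x).
\]
Every nondegenerate element of $S^2E_x$ is of the form $B_1B_1^t$, with $B_1$
unique up to $\Orth_m$. So this map is dominant, and its fibers are the
$\Orth_m$-orbits. Hence $Y/\Orth_m$ is $\Gamma$-equivariantly birational to the
vector bundle $\Delta\oplus S^2E\oplus\Hom(E,F)$. Its rank $r$ is at most $\dim
Y-\dim X=(m+1)N$, and $-1\in\Gamma$ acts trivially on it. Lemma \ref{noname}
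gives $Z\simeq X/\Gamma\times\C^r$.

\smallskip
\emph{Step 3: Dividing by $\Gamma$ first.}

Put $q:=N/m$, and form
\[
K:=(B\,|\,DB\,|\cdots|\,D^{q-1}B)\colon(\C^m)^q\to\C^N,\qquad
H_i:=B^tD^iB\in\Sym_m .
\]
The matrix $K$ is invertible in general: for $D=\diag(t_1I_m,\dots,t_qI_m)$ and
$B=(I_m|\cdots|I_m)^t$, it is the tensor product of a Vandermonde matrix and
$I_m$. On the dense open set where $K$ is invertible and $D$ has distinct
entries, define
\[
\psi(x,D,B):=(K^{-1}x,\ H_0,\dots,H_{2q-1})\in
\Gr_k\bigl((\C^m)^q\bigr)\times\Sym_m^{2q}.
\]
This map is $\Gamma$-invariant and $\Orth_m$-equivariant. Suppose that
$\psi(x,D,B)=\psi(x',D',B')$, and put $\gamma:=K'K^{-1}$. Then $\gamma x=x'$
and $\gamma B=B'$. The identities of block matrices
\[
K^tK=(H_{i+j})_{0\le i,j<q},\qquad K^tDK=(H_{i+j+1})_{0\le i,j<q}
\]
give $\gamma^t\gamma=I_N$ and $\gamma^tD'\gamma=D$. So $\gamma$ is orthogonal
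and permutes the coordinate axes, which means $\gamma\in\Gamma$. The fibers of
$\psi$ are therefore the $\Gamma$-orbits. As $\dim\Sym_m^{2q}=N+Nm$, source and
target have the same dimension. So $\psi$ is dominant, and its target is a
model of $Y/\Gamma$.

The graphs of linear maps $(\C^m)^{k/m}\to(\C^m)^{n/m}$ form an
$\Orth_m$-invariant open subset of $\Gr_k((\C^m)^q)$, on which $\Orth_m$ acts
by conjugating each $(m\times m)$-block. Consequently,
\[
Z\ \simeq\ \bigl(\Mat_{m\times m}^{kn/m^2}\oplus\Sym_m^{2q}\bigr)/\PO_m .
\]
This representation has the generically free direct summand $\Sym_m^2$. Lemma
\ref{noname} gives $Z\simeq(\Sym_m^2/\PO_m)\times\C^s$.
\end{proof}

\section{The birational type of the RS moduli space}

Put $U:=\C^2$, $V_d:=S^dU$ and $T:=\C^{2n+2}$. For $p\in V_d$ and $\xi\in
V_{d+d'}^*$, define $p\xi\in V_{d'}^*$ by $(p\xi)(v):=\xi(pv)$. An
\emph{RS-datum} is a point
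\[
(f,h)\in\RS:=\Hom(T,V_n)\oplus\Hom(T,V_{n+2k-2}^*).
\]
Its monad is given at $x\in T$ by
\[
\iota_x\colon V_{k-1}\to V_{N-1}\oplus V_{N-1}^*,\qquad
p\mapsto\bigl(pf(x),\,ph(x)\bigr).
\]
The data which define stable instanton bundles form an open set. It is
non-empty, as it contains those of the special symplectic instanton bundles
(\cite{AO}). Consider the groups
\[
G_0:=\frac{\GL(U)\times\C^*}{\{(\rho,\rho^{-n})\mid\rho^{N-1}=1\}},\qquad
G:=G_0\ltimes V_{2N-2}^*,
\]
acting by $(g,t)\cdot(f,h):=(tgf,tgh)$ and $u\cdot(f,h):=(f,h-fu)$. The class
$z$ of $(\rho,\rho^{-n})$ with $\rho^{N-1}=-1$ is a central involution, and it
acts trivially. The coarse moduli space of stable RS-instanton bundles is
defined in \cite{CHMS} as the quotient of the above open set by $G$.

\begin{thm}[\cite{CHMS}, Corollaries 5.7 and 5.9]\label{RS}
Put $\nu:=(4n+2)k+4n^2+2n-4$. The quotient stack $[\RS/G]$ is birational to
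\par{\rm i)} $\C^\nu\times B\mu_2$, if $n$ or $k$ is odd;
\par{\rm ii)} $\C^{\nu-5}\times[\End(U)^2/\SL(U)]$, if both are even.
\par\noindent In either case, the coarse moduli space is rational.
\end{thm}

\begin{proof}
Let $f_i,h_i$ be the values of $f,h$ on the standard basis of $T$. Over the
affine variety of coprime pairs $(f_1,f_2)$, the dual Koszul complex
\[
0\to V_{2N-2}^*\xrightarrow{(f_1,f_2)}(V_{n+2k-2}^*)^2
\xrightarrow{(f_2,-f_1)}V_{2k-2}^*\to0
\]
is an exact sequence of $G_0$-vector bundles, where $(g,t)$ acts as $t^2g$ on
the last term. It splits, as $G_0$ is reductive. A unique $u$ moves $(h_1,h_2)$
into the chosen complement, so
\[
[\RS/G]\ \simeq\ \bigl[\bigl(V_n^{2n+2}\oplus V_{2k-2}^*\oplus
(V_{n+2k-2}^*)^{2n}\bigr)/G_0\bigr].
\]
The group $G_0/\langle z\rangle$ acts generically freely on the summand
$V_n^{n+1}\oplus V_{2k-2}^*$. Indeed, an element fixing a basis of $V_n$ has
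the form $(\rho,\rho^{-n})$, and this acts on $V_{2k-2}^*$ as $\rho^{-2(N-1)}$.
The remaining summands have total dimension at least $(n+1)(3n+1)$, and Lemma
\ref{noname} makes the action on them trivial. So we can exchange
$V_n^{n+1}\oplus V_{2k-2}^*$ for any generically free representation $V'$ of
$G_0/\langle z\rangle$ of at most this dimension. Then $[\RS/G]$ becomes
$[V'/G_0]$ times an affine space, whose dimension is fixed by $\dim\RS-\dim
G=\nu$. Put $\delta:=\det(g)^{N-1}$.

Let $n$ be odd. Then $(g,t)\mapsto(t\det(g)^{(n-1)/2}g,\ \delta)$ identifies
$G_0/\langle z\rangle$ with $\GL(U)\times\C^*$. Left multiplication on
$V':=\End(U)\oplus\C$ has a free open orbit, so $[V'/G_0]\simeq B\mu_2$.

Let $n$ be even. Take $V':=\End(U)^2\oplus\C\oplus\C$, with the action by
conjugation and by the characters $t\det(g)^{n/2}$ and $\delta$. Normalizing
the last two coordinates to $1$ gives $[V'/G_0]\simeq[\End(U)^2/G_1]$, where
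$G_1:=\{g\mid\delta=1\}/\mu_{N-1}$. This group is generated by $z$ and the
image of $\SL(U)$, and $-1\in\SL(U)$ maps to $z^{N-1}$. So $G_1\cong\SL(U)$ for
even $k$, and $G_1\cong\PGL(U)\times\mu_2$ for odd $k$. It remains to recall
that $\PGL(U)$ acts generically freely on $\End(U)^2$ with quotient $\C^5$; the
coordinates are the two traces, the two determinants and the trace of the
product.
\end{proof}

To read Theorem \ref{RS} as a statement about the stack of bundles, one has to
compare orbits with isomorphism classes. We do this following the outline of
\cite{CHMS}, Propositions 3.11 and 5.3.

\begin{prop}\label{compare}
Let $k\ge3$. On a dense open subset of $\RS$, every symplectic isomorphism
between the bundles of two data is induced by a unique element of $G$. Hence
$[\RS/G]$ maps birationally onto its image in the stack of symplectic bundles,
the moduli stack of RS-instanton bundles.
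\end{prop}

\begin{proof}
The element $(g,t)$ induces $(\alpha,\Phi)=(t^{-1}g,g)$, and $u$ induces
$\alpha=\id$, $\Phi(v,\xi)=(v,\xi-vu)$. This embeds $G$ in
$\GL_k\times\Sp_{2N}$, whence uniqueness. For existence we use two facts.

(a) Let $\tau\colon V_{N-1}\to V_{N-1}^*$ be linear, and suppose that for each
$r\in V_n$ there is a $\xi_r$ with $\tau(pr)=p\xi_r$ for all $p\in V_{k-1}$.
Then $\tau(v)=vu$ and $\xi_r=ru$ for some $u\in V^*_{2N-2}$. Indeed, in
monomial bases the hypothesis reads $\tau_{a+i,j}=\xi_{a,i+j}$ for $0\le a\le
n$ and $0\le i<k$. As $k\ge2$, this gives $\tau_{b+1,j}=\tau_{b,j+1}$, so
$\tau_{b,j}$ depends only on $b+j$.

(b) (Hopf's lemma.) For $a,b\ge1$, the values of a bilinear map on
$\C^a\times\C^b$ without zero divisors span a space of dimension at least
$a+b-1$. Indeed, its kernel in $\C^a\otimes\C^b$ misses the Segre variety.

Let $(f,h)$ be general and $L:=\ker f$. For a subspace $P\subset T$, let $w(P)$
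be the span of the images of the $\iota_x$ with $x\in P$. By (b),
$w(L)=V_{N-1}^*$. We claim that no other $P$ of dimension $n+1$ has $\dim
w(P)=N$. If $0\ne P\cap L\ne P$, apply (b) to $w(P\cap L)$ and to the
projection of $w(P)$ to $V_{N-1}$. This gives $\dim w(P)\ge n+2k-1>N$. If
$P\cap L=0$ and $\dim w(P)=N$, then $w(P)$ is the graph of a map $\tau$, and
(a) gives $h=fu$ on $P$. For each pair $(P,u)$, these are $(n+1)(n+2k-1)$
conditions on $h$, while the pairs depend on $(n+1)^2+2N-1$ parameters. The
difference is $2n(k-2)-1>0$, so this case does not occur for general $h$.

Now let $\Phi\iota=\iota'\alpha$, where $\iota'$ belongs to $(f',h')$ and $f'$
is onto. By the claim, $\ker f'=L$. So $f'=\beta f$ with $\beta\in\GL(V_n)$,
and $\Phi$ preserves $V_{N-1}^*$. The induced automorphism $\gamma$ of
$V_{N-1}$ satisfies $\gamma(pr)=\alpha(p)\beta(r)$. Hence $\gamma^*$ preserves
the set of $\xi$ for which the Hankel form $(p,r)\mapsto\xi(pr)$ has rank one.
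This set is the cone over the rational normal curve, so $\gamma$ comes from
$\GL(U)$, and we may assume $\gamma=\id$. Then $\alpha(p)$ divides $pr$ for all
$r$, so it divides $p$, and $\alpha$ is a scalar. Using $t$, we may assume that
$\alpha$ and $\beta$ are identities. As $\Phi$ is symplectic, it now has the
form $(v,\xi)\mapsto(v,\xi-\tau v)$, with $\tau(pf(x))=p(h-h')(x)$. By (a), it
is induced by some $u$.
\end{proof}

\begin{rem}
Theorem \ref{RS} holds for all $k\ge1$. The restriction in Proposition
\ref{compare}, which is not stated in \cite{CHMS}, Corollary 5.4, cannot be
omitted: for $n=1$ and $k\le2$, the number $\nu=6k+2$ exceeds the dimension
$8k-3$ of the moduli space of all $k$-instanton bundles on $\bbP^3$.
\end{rem}

\end{document}
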